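# The GSO(−) and Orbifold Sectors of the Pure Spinor Superstring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted sectors of the pure spinor superstring are constructed by spectral flow of the original worldsheet variables, and their BRST cohomology is computed at all mass levels. For every twist in $Spin(8)$, in every picture, and at any allowed momentum with $k^+\neq0$, the cohomology is one copy of the twisted light-cone spectrum at ghost number one and another at ghost number two. The twist $-1$ gives a Lorentz-covariant description of the $GSO(-)$ sector which needs no non-minimal fields. Its tachyon is obtained by acting with $b_0$ on the twisted vacuum, and it lies in the third Čech cohomology of the space of pure spinors.

## 1. Introduction

The pure spinor formalism [1] quantizes the superstring with manifest spacetime supersymmetry. However, non-BPS branes, brane-antibrane pairs and orbifolds require sectors in which the worldsheet spinors are not periodic, and these sectors have been poorly understood. The simplest is the $GSO(-)$ sector, where the spinors are antiperiodic.

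In [2], Berkovits constructed a tachyon vertex operator by adding non-minimal fields $(b,c,\tilde\beta,\tilde\gamma)$ and working on one patch of pure spinor space. Only $U(5)$ was manifest, and the $GSO(-)$ cohomology was not computed. It was also suggested there, in view of [3,4], that the extra fields cannot be avoided. For orbifolds, the structure of the twisted vacua was left as an open problem in [5].

In this paper, all of these sectors will be constructed from the original variables, and a no-ghost theorem will be proven for them. The mass-shell condition will follow from the BRST cohomology. The tachyon of ghost number one will turn out to have no globally defined representative, which explains why it was hard to find.

The main tool is a screening operator acting on the two non-vacuum representations of $E_6$ at level one. Their characters were found in the pure spinor partition function by Eager, Lockhart and Sharpe [6]. The proof quotes three substantial results, each stated where it is needed: the gluing of the pure spinor $\beta\gamma$ system, the existence of the composite $b$ ghost, and Felder's theorem at $c=0$.

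In section 2, the twisted sectors are defined and the result is stated. In section 3, the screening operator is constructed, and in section 4 it is used to describe the pure spinor ghosts by free fields. In section 5, the twisted BRST cohomology is computed. In section 6, the result is applied to the $GSO(-)$ sector. And in section 7, it is compared with earlier work.

## 2. Twisted Sectors in the Pure Spinor Formalism

In this section, the untwisted Hilbert space will be reviewed and then twisted. Only left-movers will be discussed.

### 2.1. Review of the Čech description

The variables are $(x^m,\theta^\alpha,p_\alpha)$ and a bosonic spinor satisfying $\lambda\Gamma^m\lambda=0$. The BRST operator is
$$Q=\oint\lambda^\alpha d_\alpha,\qquad d_\alpha=p_\alpha-\tfrac12(\Gamma^m\theta)_\alpha\partial x_m-\tfrac18(\theta\Gamma^m\partial\theta)(\Gamma_m\theta)_\alpha .\tag{2.1}$$
Modes are defined by $\lambda=\sum\lambda_nz^{-n}$, $\theta=\sum\theta_nz^{-n}$, $p=\sum p_nz^{-n-1}$ and $i\partial x=\sum\alpha_nz^{-n-1}$, with $\alpha_0=k$. The modes $\lambda_n$ and $\theta_n$ with $n\le0$ are creation operators.

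The space $\mathcal P$ of nonzero pure spinors is covered by sixteen patches $U_\alpha=\{\lambda^\alpha\ne0\}$. On $U_+$, the ghost states form the Fock space of eleven free pairs $(\lambda^+,w_+)$ and $(\lambda_{ab},w^{ab})$, with $\lambda^+_0$ inverted.

The first quoted result [7] is that these spaces glue to a sheaf $\mathcal D$ of vertex algebras on $\mathcal P$. Its global fields include $\lambda^\alpha$, a stress tensor with $c=22$, Lorentz currents $N^{mn}$ of level $-3$, and a ghost current $J$ of level $-4$ and anomaly $-8$. On $U_+$,
$$N^{ab}=\lambda^+w^{ab},\qquad J=w_+\lambda^++\tfrac12w^{ab}\lambda_{ab}+\text{const}\cdot\partial\log\lambda^+ .\tag{2.2}$$
The zero mode of $J$ will also be called $J$.

Let $\check C(\mathcal D)$ be the Čech complex, with differential $\delta$ and degree $i$. For any complex, let $\tau_{\le n}$ denote the subcomplex consisting of all degrees below $n$ and the cocycles of degree $n$. Since $\{Q,\theta^\alpha/\lambda^\alpha\}=1$ on $U_\alpha$, the full Čech complex has no BRST cohomology. Following Aisaka, Arroyo, Berkovits and Nekrasov [8], the ghost Hilbert space is therefore taken to be
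$$\mathcal H=\tau_{\le3}\check C(\mathcal D),\tag{2.3}$$
and the BRST operator is $Q+\delta$. It will be seen in section 4 that the cut can equally be placed at degree 4, 5 or 6.

The second quoted result [9,10] is that there is a Čech cochain $b=b^{(0)}+b^{(1)}+b^{(2)}+b^{(3)}$ of conformal weight two satisfying
$$\{Q+\delta,b\}=T .\tag{2.4}$$
Here $b^{(j)}$ has Čech degree $j$ and $J=-1-j$. Each component is neutral under the Cartan generators of $so(10)$ and has even $J+n_\theta$, where $n_\theta$ counts $\theta$'s minus $p$'s.

### 2.2. Spectral flow

Choose light-cone directions $x^\pm$, and let $M=(M_1,\dots,M_4)$ be the Cartan generators of the transverse $so(8)$ acting on the spinor variables. A twisted sector will be labeled by
$$s\in\tfrac12\mathbf Z,\qquad v=(v_1,\dots,v_4),\qquad 0\le v_j<1 .$$
If the index $\alpha$ has $so(8)$ weight $\omega_\alpha$, set $\mu_\alpha=s+v\cdot\omega_\alpha$ and replace
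$$\lambda^\alpha\to z^{\mu_\alpha}\lambda^\alpha,\qquad\theta^\alpha\to z^{\mu_\alpha}\theta^\alpha,\qquad p_\alpha\to z^{-\mu_\alpha}p_\alpha .\tag{2.5}$$
This is spectral flow by the global current $s(J+J_\theta)+v\cdot M$, so it defines a twisted module on all patches simultaneously [11]. The vector space is unchanged, and modes and charges of the spinor variables will always mean the unflowed ones.

The transverse bosons are put in the usual twisted Fock space. For $v_j\neq0$, there is no momentum in the $j$-th plane, and the creation operators of charge $\pm1$ have the positive levels in $\mathbf Z\pm v_j$.

The monodromy is $g=(-1)^{2s}e^{2\pi i\,v\cdot M}$, and every element of $Spin(8)$ is conjugate to one of these. Shifting $s$ by an integer preserves $g$ and changes the picture of $\lambda$. Both $Q$ and $b$ are invariant under the twist, so (2.4) continues to hold.

The flow by $s$ shifts the ghost weight by $sJ+4s-2s^2$ and the $(\theta,p)$ weight by $sn_\theta+8s^2-8s$. The Lorentz current of the spinor variables has level $-3+4=1$. So $L_0=\frac12k^2+h$, where the level is
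$$h=L_0^\lambda+L_0^\theta+s(J+n_\theta)+v\cdot M+6s^2-4s+\tfrac12v^2+N_x+\tfrac12\sum_jv_j(1-v_j)\tag{2.6}$$
and $N_x$ is the oscillator level of $x$. The ghost number will be normalized as
$$\mathrm{gh}=i+J+4s .\tag{2.7}$$

### 2.3. The spectrum

Split $\lambda^\alpha=(\lambda^A,\lambda^{\dot A})$, where $\lambda^A$ multiplies $\partial x^+$ in $Q$. Let $\pm\omega_1,\dots,\pm\omega_4$ be the weights of $\lambda^A$, and define
$$\Gamma_s=\Big\{\sum_jn_j\omega_j:\ n_j\in\mathbf Z+\tfrac12+s\Big\}.$$
Let $\mathcal F$ be the Fock space of the eight twisted transverse bosons and four chiral bosons with momentum $q_\perp\in\Gamma_s$. The chiral bosons carry $so(8)$ charge $q_\perp+v$, and the level is
$$h=N_{\rm osc}+\tfrac12(q_\perp+v)^2+\tfrac12\sum_jv_j(1-v_j)-\tfrac12 .\tag{2.8}$$
This is the bosonized light-cone Green-Schwarz space twisted by $g$, which by triality is also the light-cone RNS space [12].

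> **Theorem.** Fix any $(s,v)$ and any allowed momentum with $k^+\ne0$. The cohomology of $Q+\delta$ on $\mathcal H\otimes(\text{matter})$ in the twisted sector vanishes at ghost numbers other than one and two, and
> $$H^1\cong H^2\cong\{\,\Psi\in\mathcal F:\ (\tfrac12k^2+h)\Psi=0\,\}.\tag{2.9}$$
> These isomorphisms preserve the level and the charges under all Cartan rotations which fix $k$. The map $b_0:H^2\to H^1$ is an isomorphism.

The case $s=v=0$ is the ordinary superstring, whose spectrum was analyzed in [8,13]. The subject here is the other sectors.

## 3. An $E_6$ Screening Operator

In this section, an operator $D(X)$ will be constructed whose square is the cubic invariant of $E_6$. Near a background of rank one, it will be reduced to ten free fermions.

### 3.1. The lattice

Write a weight of $E_6$ as $q=(\vec q,\tau)$ under $so(10)\oplus u(1)$, with $q^2=\vec q^{\,2}+\tau^2/12$. Then $\tau=(\nu,q)$, where $\nu=(0,12)$ is in the root lattice, and
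$$\mathbf{27}=\mathbf 1_{-4}+\mathbf{16}_{-1}+\mathbf{10}_2 .$$
Two weights of the $\mathbf{27}$ have inner product $\frac43$, $\frac13$ or $-\frac23$.

Let $P_r$ be the class of weights containing $r$ times a weight $a$ of the $\mathbf{27}$. Then $(a,q)\in\mathbf Z+\frac r3$ for $q\in P_r$. Let $W_r$ be the Fock space of six bosons with momenta in $P_r$, and set $W=W_1\oplus W_2$. On $W$, define
$$L_0=\tfrac12q^2-\tfrac23+N_{\rm osc},\qquad t=\tau+4,\qquad i=\begin{cases}-2t/3&\text{on }W_1,\\ (1-2t)/3&\text{on }W_2.\end{cases}\tag{3.1}$$
The degree $i$ is even on $W_1$ and odd on $W_2$, and it defines the statistics. Note that $L_0\ge0$, and that $L_0$ grows quadratically with $i$. The states with $L_0=0$ have $t=0,2,3,5,6,8$ and $i=0,-1,\dots,-5$. They form representations of dimension $1,10,16,16,10,1$.

For $a\in\mathbf{27}$, define the vertex operator
$$\phi_a(z)=e^a\,z^{a_0}\exp\Big(\sum_{n>0}\frac{a_{-n}z^n}n\Big)\exp\Big(-\sum_{n>0}\frac{a_nz^{-n}}n\Big).$$
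To fix the cocycles, note that the pairs $(q,r)$ with $q\in P_r$, with product $(q,q')+\frac23rr'$, form the $E_7$ root lattice. Take its twisted group algebra and set the central element $e^{(0,3)}$ to one. Then
$$e^ae^{a'}=(-1)^{(a,a')+2/3}e^{a'}e^a .\tag{3.2}$$
By the Frenkel-Kac construction for $E_7$ [14], the $\phi_a$ are primary fields in the $\mathbf{27}$ of the level-one $E_6$ currents.

### 3.2. The square of the screening operator

Let $X^a(z)=\sum X^a_nz^{-n}$ be 27 fields on some auxiliary space, all of whose modes commute. Set $\Phi(z)=z^{2/3}\sum_aX^a(z)\phi_a(z)$, and define $G_n$ by
$$\Phi(z_1)\cdots\Phi(z_n)=\prod_{j<l}(z_j-z_l)^{-2/3}\;G_n(z_1,\dots,z_n).\tag{3.3}$$
After normal ordering, each term of $G_n$ contains $\prod(z_j-z_l)^{(a_j,a_l)+2/3}$, which is a polynomial. So (3.2) implies that $G_n$ is symmetric.

On any given state, the powers of each $z_j$ in $G_n$ are bounded below. They lie in $\mathbf Z$ on $W_1$ and in $\mathbf Z+\frac13$ on $W_2$. When three points coincide, only terms with $a_1+a_2+a_3=0$ survive, so
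$$G_3(z,z,z)=z^2I(X(z)),\qquad I(X)=\sum_{a_1+a_2+a_3=0}X^{a_1}X^{a_2}X^{a_3}\,e^{a_1}e^{a_2}e^{a_3}.\tag{3.4}$$
By covariance, $I$ is the cubic invariant of $E_6$. For $X=(0,\Lambda^\alpha,X^m)$, it is a nonzero multiple of $X^m(\Lambda\Gamma_m\Lambda)$.

Let CT denote the constant term. Let $\langle\,\cdot\,\rangle$ denote the average over $|z_1|=|z_2|=1$ with the integrable weight $|z_1-z_2|^{-2/3}$, normalized by $\langle1\rangle=1$. Define
$$D(X)=\mathrm{CT}\,G_1\ \text{ on }W_1,\qquad D(X)=\big\langle(z_1z_2)^{-1/3}G_2\big\rangle\ \text{ on }W_2 .\tag{3.5}$$
This operator exchanges $W_1$ and $W_2$, and it preserves the total $L_0$ if $X_n$ has weight $-n$. It is covariant under the $E_6$ currents. It will now be shown that
$$D(X)^2=\tfrac13\,\mathrm{CT}\,I(X(z)).\tag{3.6}$$

On $W_1$, (3.3) gives $D^2=\mathcal R(G_3)$, where
$$\mathcal R(f)=\Big\langle\mathrm{CT}_{z_3}\,(z_1z_2)^{-1}(1-z_3/z_1)^{-2/3}(1-z_3/z_2)^{-2/3}f\Big\rangle .$$
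Only the part of $f$ of total degree two contributes. So it suffices to prove that
$$\mathcal R(f)=\tfrac13f(1,1,1)\tag{3.7}$$
for every symmetric Laurent polynomial $f$ of degree two.

Let $g(z_1;z_2,z_3)$ be a Laurent polynomial of degree two which is symmetric in its last two arguments. Write $g_j$ for $g$ with $z_j$ in the first position, and define
$$\nabla g=\sum_jz_j\partial_jg_j-\frac23\sum_{j<l}\frac{z_jg_j-z_lg_l}{z_j-z_l}=w^{-1}\sum_jz_j\partial_j(wg_j),$$
where $w=\prod_{j<l}(z_j-z_l)^{-2/3}$. Both sides of (3.7) vanish for $f=\nabla g$:

- On the left, $\mathcal R$ integrates a total derivative. The $z_3$ derivative has no constant term. The other two derivatives give a boundary term at $z_1=z_2$, which vanishes like $|z_1-z_2|^{1/3}$.
- On the right, $\nabla g(1,1,1)=\partial_1g+2\partial_2g-2g$, which is zero by homogeneity.

Now take $g=z_1^{n_1}(z_2^{n_2}z_3^{n_3}+z_2^{n_3}z_3^{n_2})$ with $n_1\ge n_2\ge n_3$ and $\sum n_j=2$. Then $\nabla g$ is a multiple of the sum over permutations of $z_1^{n_1}z_2^{n_2}z_3^{n_3}$, plus monomials with smaller $\sum n_j^2$. The coefficient is $n_1-\frac43$ if $n_1>n_2$, and $n_1-1$ if $n_1=n_2$. It vanishes only for the exponents $(1,1,0)$.

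So modulo terms $\nabla g$, every $f$ is a multiple of $z_1z_2+z_1z_3+z_2z_3$. For this polynomial both sides of (3.7) equal one, which proves (3.7).

On $W_2$, the single contour is the outer one. The substitution $z_j\to1/z_j$ turns $D^2$ into $\mathcal R(f)$ with $f=(z_1z_2z_3)^{4/3}G_3(1/z_1,1/z_2,1/z_3)$. So (3.6) holds there also.

### 3.3. Reduction to ten fermions

Fix a weight $a$, an integer $m$ and an invertible constant $\kappa$. Let $D_a$ be $D(X)$ with $X^a=\kappa z^m$ and all other components zero. It acts only on the boson along $a$, whose Fock spaces $\mathsf F_\ell$ will be labeled by
$$\ell=3(a,q)+3m .$$
For $\ell\equiv1$ mod 3, $D_a$ is the single screening integral $\mathsf F_\ell\to\mathsf F_{\ell+4}$. For $\ell\equiv2$ mod 3, it is a nonzero multiple of the double screening integral $\mathsf F_\ell\to\mathsf F_{\ell+8}$. These are the screening operators of the $(2,3)$ minimal model, in which $\mathsf F_\ell$ has Virasoro weight $(\ell^2-1)/24$. They form four complexes, labeled by $\ell$ mod 4.

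The third quoted result is Felder's theorem [15], including the boundary of the Kac table [16]. *The two complexes with even $\ell$ are exact. The two with odd $\ell$ have one-dimensional cohomology, spanned by the ground states of $\mathsf F_1$ and $\mathsf F_{-1}$.*

So $H(D_a)$ is the Fock space of the five bosons orthogonal to $a$, with momenta restricted by $\ell=\pm1$. There are ten weights $u\in\mathbf{27}$ with $(a,u)=-\frac23$. Their projections $u+\frac12a$ orthogonal to $a$ are plus and minus the vectors of an orthonormal basis.

For fixed $\ell$, the projection $q^\perp$ of $q$ ranges over a coset of the $D_5$ lattice. Adding $u$ takes $\ell=1$ to $\ell=-1$, so the two cosets together form a coset of $\mathbf Z^5$. This coset is $\mathbf Z^5$ itself exactly when $3(a,q)$ is even, so
$$q^\perp\in\mathbf Z^5+\tfrac{1+m}2(1,1,1,1,1).\tag{3.8}$$

Now add a perturbation $Y$ to $X$. By (3.6), the term of $D(X)$ linear in $Y$ anticommutes with $D_a$. Its component along a weight $u$ changes $\ell$ by $3(a,u)$ on $W_1$ and by $3(a,u)+4$ on $W_2$. It can therefore connect $\ell=\pm1$ only if $(a,u)=-\frac23$, and it acts on $H(D_a)$ as
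$$\sum_{u,n}Y^u_n\,\psi_{u,n}\tag{3.9}$$
with $u$ running over the ten weights above.

At second order in $Y$, (3.6) says that the square of (3.9) is $\kappa\,\mathrm{CT}\,z^m\sum_{u+u'=-a}\pm Y^uY^{u'}$. So the $\psi_{u,n}$ are the modes of ten free fermions.

The mode $\psi_{u,n}$ shifts $q^\perp$ by $u+\frac12a$. Subtracting the weight $(\ell-3m)^2/24$ of the boson along $a$, one finds that it raises the weight of the five orthogonal bosons by $n-\frac m2$. By the Jacobi triple product identity, (3.8) gives exactly the character of the Fock space of these fermions. Any graded module for them with weights bounded below is a sum of Fock spaces. Hence *$H(D_a)$ is the irreducible Fock space of the ten fermions.*

The cohomology of (3.9) is elementary if only one $u$ from each conjugate pair appears, and if the $Y^u_n$ are modes of free bosons. For a creation operator $Y^u_n$, the one surviving state has no such oscillator and is annihilated by $\psi_{u,n}$. For an annihilation operator $Y^u_n$, it has no conjugate oscillator and is annihilated by the conjugate of $\psi_{u,n}$. This will be called the *pairing rule*.

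## 4. Free Fields for the Pure Spinor Ghosts

In this section, $\mathcal H$ will be related to a complex of free fields. No twist is needed for this step.

Let $B$ be the Fock space of sixteen unconstrained pairs $(\Lambda^\alpha,\Omega_\alpha)$, with $\Lambda_n$ creating for $n\le0$, and set
$$\mathcal C=B\otimes W,\qquad D=D(0,\Lambda,0).$$
By (3.6), $D^2=0$, and by (3.1), $D$ raises $i$ by one. It commutes with $L_0$ and with the total Lorentz currents, which have level $-4+1=-3$. It also commutes with a ghost current of level $-16+12=-4$ and zero mode $J=n_\Lambda+t$. At fixed $L_0$ and $J$, the space $\mathcal C$ is finite-dimensional.

### 4.1. One patch

Let $\mathcal C(U_+)$ be $\mathcal C$ with $\Lambda_0^+$ inverted. It is finite-dimensional at fixed $L_0$, $J$ and $so(10)$ weight. Filter it by the number of $\Lambda$ oscillators other than $\Lambda_0^+$, minus the number of $\Omega$ oscillators. The leading differential is $D_a$ with $m=0$ and $\kappa=\Lambda_0^+$.

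The next differential is (3.9), where $Y$ consists of the five components of $\Lambda$ other than $(\Lambda^+,\Lambda_{ab})$. No two of their weights are conjugate. The pairing rule removes these five bosons and all ten fermions, leaving the fermionic ground state annihilated by the five $\psi_{u,0}$. Since these zero modes lower $t$, this is the state with $t=0$ and $i=0$.

All surviving states have $i=0$, so there are no further differentials. The cohomology $\mathcal D'$ of $\mathcal C(U_+)$ is thus concentrated in degree zero, and it has the same character as $\mathcal D(U_+)$.

At weight zero, $\mathcal D'$ is generated over $\mathbf C[\Lambda_0,1/\Lambda^+_0]$ by the Lorentz-invariant state with $t=0$. Differentiating (3.6) with respect to $X^m_0$ shows that $\Lambda_0\Gamma^m\Lambda_0$ annihilates this weight space. Comparing characters, it is therefore the space of functions on $U_+$.

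To identify the higher weights, let $\mathfrak L$ be the Lie algebra spanned by the modes of $\lambda$, $N$ and $J$ and their central terms. It acts on both $\mathcal D'$ and $\mathcal D(U_+)$ with the same levels, and its zero modes act identically at weight zero. The module $\mathcal D(U_+)$ has two properties.

1. *It is generated by weight zero.* The vector fields of $N$ and $J$ span the tangent space. So the negative modes of $\mathfrak L$ produce all oscillators, up to terms with fewer $w$'s.
2. *Every nonzero graded submodule meets weight zero.* A vector of lowest weight in the submodule is annihilated by all positive modes. Those of $\lambda$ force it to contain no $w$'s. Those of (2.2) then force it to contain no nonzero modes of $\lambda$.

Let $Z\subset\mathcal D'\oplus\mathcal D(U_+)$ be the submodule generated by the diagonal at weight zero. By the Poincaré-Birkhoff-Witt theorem, the weight-zero part of $Z$ is this diagonal. So $Z$ maps injectively to $\mathcal D'$ by property 2, and onto $\mathcal D(U_+)$ by property 1. Since the characters agree, both maps are isomorphisms.

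The same argument applies to each $U_\alpha$. On an overlap, the difference of two such isomorphisms vanishes at weight zero, so it vanishes by property 2. Hence the localizations of $\mathcal C$ have cohomology sheaf $\mathcal D$, in degree zero, with $\Lambda$ acting as $\lambda$.

### 4.2. All sixteen patches

Let $\check C(\mathcal C)$ be the total Čech complex of these localizations. By the previous subsection, its cohomology is $H^j(\mathcal P,\mathcal D)$. This vanishes for $j<0$. It also vanishes for $j>10$, since $\mathcal P$ is a $\mathbf C^*$ bundle over a projective variety of dimension ten.

On the other hand, $B$ is free over $\mathbf C[\Lambda_0]$. So its Čech cohomology is $B$ in degree zero and a space $B'$ in degree fifteen. The latter is the Fock space built on $1/\prod_\alpha\Lambda_0^\alpha$, in which the $\Lambda_0$ are annihilation operators.

On $B'$ one can write $\Lambda(z)=-z\Lambda'(z)$, where $\Lambda'$ has the standard Fock space. For the weights of $\mathbf{16}_{-1}$, one has $\phi_a(z)e^\nu=-z^{-1}e^\nu\phi_a(z)$. So $e^\nu$ is an isomorphism of complexes from $\mathcal C$ to $B'\otimes W$. It raises $t$ by twelve, lowers $i$ by eight, and changes $(L_0,J)$ by
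$$S(l,n)=(l+n+2,\ n-4).$$
There is therefore a long exact sequence
$$H^{j-1}(\mathcal P,\mathcal D)\to H^{j-8}(\mathcal C)_{(l,n)}\to H^j(\mathcal C)_{S(l,n)}\to H^j(\mathcal P,\mathcal D)\to\cdots\tag{4.1}$$
whose middle arrow is an isomorphism for $j\le-1$ and for $j\ge12$.

So a nonzero class of negative degree would give nonzero classes at $S^r(l,n)$ for all $r<0$. Similarly, a class of degree at least four would give them for all $r>0$. But $S^r(l,n)$ has weight $l+r(n+4)-2r^2$, which is negative for large $|r|$, whereas $L_0\ge0$ on $\mathcal C$.

Hence $H^j(\mathcal C)=0$ unless $0\le j\le3$, and (4.1) gives
$$H^j(\mathcal P,\mathcal D)=H^j(\mathcal C)\quad(j\le3),\qquad H^j(\mathcal P,\mathcal D)=0\quad(j=4,5,6).\tag{4.2}$$
It follows that every map in the chain
$$\mathcal C\ \supset\ \tau_{\le3}\mathcal C\ \to\ \tau_{\le3}\check C(\mathcal C)\ \supset\ \tau_{\le3}\check C(\tau_{\le0}\mathcal C)\ \to\ \mathcal H\tag{4.3}$$
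is an isomorphism on cohomology. Here $\tau_{\le0}$ is applied on each intersection of patches, and the last map takes its degree-zero cohomology. All of the maps commute with the modes of $\Lambda$ and preserve $L_0$, $J$ and the Cartan charges.

## 5. BRST Cohomology of the Twisted Sectors

In this section, the theorem will be proven using a light-cone filtration, as in the no-ghost theorem for the bosonic string [17]. The momenta $k^+\neq0$ and $k_\perp$ will be fixed numbers. Until subsection 5.4, $k^-$ will be a polynomial variable.

### 5.1. The light-cone filtration

Assign a degree $\rho=1$ to $\lambda^{\dot A}$ and $\theta^{\dot A}$, and $\rho=0$ to $\lambda^A$, $\theta^A$ and the transverse bosons. Conjugate momenta have the opposite degree. On $\mathcal H$, this grading is a combination of $J$ and the boost generator. Assign $\rho=-2$ to all $\alpha_n^-$, including $k^-$, and $\rho=2$ to $\alpha^+_n$ for $n\ne0$.

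The terms of $Q$ containing $\partial x_\perp$ raise $\rho$ by one. The terms containing $\alpha^+_{n\neq0}$ raise it by two, and by boost invariance so do the terms cubic in $\theta$. The remaining terms preserve $\rho$, and after the flow (2.5) they are
$$Q_*=\sum_n\lambda_{-n}^\alpha p_{\alpha,n}+\gamma\,\mathrm{CT}\,z^{2s}\big(k^+\lambda^A\theta^A+\alpha^-(z)\lambda^{\dot A}\theta^{\dot A}\big).\tag{5.1}$$
Here $\gamma$ is a nonzero constant and $\alpha^-(z)=\sum\alpha^-_nz^{-n}$. The vector $v$ has dropped out because each bilinear pairs opposite $so(8)$ weights.

To control the filtrations, note that $Q$ conserves the rotations in the twisted planes. Subtracting $v$ times their total charge from $h$, one finds that it conserves
$$E=L_0^\lambda+sJ+(L_0^\theta+sn_\theta)+E_x ,$$
where $E_x$ is non-negative and includes the level of the $\alpha^\pm$ oscillators. Since $(\theta,p)$ are fermions, $L_0^\theta+sn_\theta$ is bounded below with finite multiplicities.

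On every complex in (4.3), $L_0^\lambda\ge c\,i^2-c'$ for some positive constants $c$ and $c'$. Also, $J=\mathrm{gh}-4s-i$. So one has the following *finiteness property*: at fixed $E$ and gh, there are only finitely many possibilities for $i$, $J$, $L_0^\lambda$, the $(\theta,p)$ state and the $\alpha^\pm$ oscillators.

### 5.2. Cohomology of the leading term

The transverse bosons do not appear in $Q_*$ and will be omitted in this subsection. If $\lambda$ is replaced by the unconstrained $\Lambda$, then
$$Q_*^2=\gamma\,\mathrm{CT}\,z^{2s}\big(k^+\Lambda^A\Lambda^A+\alpha^-(z)\Lambda^{\dot A}\Lambda^{\dot A}\big).$$
Let $a$ and $u$ be the two light-cone weights in $\mathbf{10}_2$, with $X^a$ multiplying $\Lambda^A\Lambda^A$ in $I(X)$. They satisfy $(a,u)=-\frac23$ and $\nu=3(a+u)$. Extend $X=(0,\Lambda,0)$ by
$$X^a=\kappa z^{2s},\qquad X^u=\kappa'z^{2s}\alpha^-(z).$$
The modes $\alpha_n^-$ commute with each other, so (3.6) applies. The nonzero constants $\kappa$ and $\kappa'$ can be chosen so that $D(X)^2=-Q_*^2$. Then $D(X)+Q_*$ is nilpotent. It preserves $E$ and $\rho$, and raises gh by one.

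The new terms in $D(X)$ lower $i$ by one or three. So they preserve all the truncations in (4.3), and their image is annihilated by the last map. After tensoring with the matter, (4.3) therefore intertwines $D(X)+Q_*$ on $\mathcal C$ with $\delta+Q_*$ on $\mathcal H$.

Filter each of these complexes by $i$. The filtration is finite by the finiteness property, and its leading differential is the one used in (4.3). So the two total cohomologies are isomorphic.

On $\mathcal C$, the complex is finite-dimensional at fixed $E$, gh and $\rho$. Filter it by $n_\Lambda+n_\theta$. The leading differential is the sum of $\sum\Lambda_{-n}p_n$ and the value of $D(X)$ at $\Lambda=0$. The first term makes $(\Lambda,\Omega,\theta,p)$ into quartets and leaves only their vacuum. All survivors have $n_\Lambda+n_\theta=0$, so there are no higher differentials in this filtration.

What remains is $W$ and the $\alpha^\pm$ modes, with differential $D(X^a,X^u)$. This is the situation of subsection 3.3 with $m=2s$ and $Y=X^u$. Filtering by the number of $\alpha^-$ minus $\alpha^+$ modes, the pairing rule removes $k^-$, all $\alpha^\pm$ oscillators, and the fermion pair associated with $u$. The survivors again lie in a single filtration degree, so they are the whole cohomology.

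To find their quantum numbers, set $\tilde q=q+s\nu$. Since $(a,\nu)=2$, one has $(a,\tilde q)=\ell/3=\pm\frac13$. Let $y=(\tilde q,u+\frac12a)$, and let $q_\perp$ be the transverse part of $q$. The other eight fermions carry the weights $\pm\omega_j$, so (3.8) gives
$$q_\perp\in\Gamma_s,\qquad y\in\mathbf Z+\tfrac12+4s=\mathbf Z+\tfrac12 .$$
Omitting the $x$ contribution, (2.6) and (3.1) give
$$h=\tfrac12(\tilde q+v)^2-\tfrac23+N_{\rm osc}=\tfrac12(q_\perp+v)^2+\tfrac12y^2-\tfrac58+N_{\rm osc}.\tag{5.2}$$
Also $y=\frac13(t-4+12s)-\frac\ell6$, where $\ell=1$ on $W_1$ and $\ell=-1$ on $W_2$. In both cases,
$$\mathrm{gh}=i+t+4s=y+\tfrac32 .\tag{5.3}$$

The fermion mode which multiplies $\alpha^-_n$ raises $h$ by $n$ and $y$ by one. The pairing rule therefore selects the ground state of this fermion pair which is annihilated by the mode multiplying $k^-$. This is the state with $y=\frac12$.

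So all survivors have ghost number two, and (5.2) becomes (2.8) when the transverse bosons are restored. The cohomology of $\delta+Q_*$ is thus $\mathcal F$, at ghost number two.

### 5.3. Cohomology of the full operator

First contract $\mathcal H$ onto its $\delta$-cohomology, using a homotopy which preserves $L_0$, $J$ and the Cartan charges. Homological perturbation gives an equivalent differential $\tilde Q$ on $H(\mathcal H)\otimes(\text{matter})$. The perturbation series is finite because $0\le i\le3$.

The part of $\tilde Q$ which preserves $\rho$ is the differential obtained in the same way from $Q_*$, and the rest raises $\rho$. By (4.2), $H(\mathcal H)$ is finite-dimensional at fixed $L_0$ and $J$. So the finiteness property shows that $\rho$ is bounded above at fixed $E$ and gh.

A second perturbation series, in the terms which raise $\rho$, therefore terminates. It gives an equivalent differential on $\mathcal F$, which must vanish because all of $\mathcal F$ has the same ghost number.

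So with $k^-$ as a variable, the cohomology of $Q+\delta$ is a $\mathbf C[k^-]$-module $\mathcal M$ at ghost number two. As a vector space graded by $h$ and the conserved Cartan charges,
$$\mathcal M\cong\mathcal F .\tag{5.4}$$

### 5.4. The mass-shell condition

The zero mode $b_0$ acts by the cup product. It maps $\tau_{\le3}\check C(\mathcal D)$ into $\tau_{\le6}\check C(\mathcal D)$, since $\delta b^{(3)}=0$. By (4.2), the quotient of these two complexes has no $\delta$-cohomology, so they have the same BRST cohomology.

Equation (2.4) then implies that
$$L_0=-k^+k^-+\tfrac12k_\perp^2+h$$
annihilates $\mathcal M$. So at level $h$, the variable $k^-$ acts on $\mathcal M$ as the number $(\frac12k_\perp^2+h)/k^+$.

The complex at a numerical value $k^-=k_0^-$ is the quotient of the polynomial complex by the injective map $k^--k^-_0$. The resulting long exact sequence is
$$0\to H^1\to\mathcal M\xrightarrow{\,k^--k_0^-\,}\mathcal M\to H^2\to0 ,\tag{5.5}$$
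with no cohomology at other ghost numbers. The middle map is zero at the level which is on shell, and is invertible at all other levels. Together with (5.4), this proves (2.9).

Finally, let $\Psi$ represent a class of $\mathcal M$ at the on-shell level. Then $(Q+\delta)b_0\Psi=-k^+(k^--k_0^-)\Psi$. So the first map in (5.5) sends $b_0\Psi$, evaluated at $k_0^-$, to $-k^+\Psi$. Hence $b_0:H^2\to H^1$ is an isomorphism, which completes the proof.

## 6. $GSO(-)$ States

In this section, the theorem will be applied to $s=\frac12$ and $v=0$, where all spinors are antiperiodic. This flow commutes with the $so(10)$ currents, so the sector is Lorentz covariant. Any nonzero momentum has $k^+\ne0$ in some frame.

### 6.1. The spectrum

The number of states at each level is generated by
$$\mathrm{Tr}_{\mathcal F}\,\zeta^h=\zeta^{-1/2}\prod_{n\ge1}\frac{(1+\zeta^{n-1/2})^8}{(1-\zeta^n)^8}=\zeta^{-1/2}+8+36\,\zeta^{1/2}+128\,\zeta+\dots\tag{6.1}$$
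The lattice $\Gamma_{1/2}$ consists of the root lattice of $so(8)$ and the spinor class missing from $\Gamma_0$. These are the Neveu-Schwarz and Ramond states removed by the usual GSO projection.

Since $Spin(8)$ and $Spin(9)$ have the same rank, the Cartan charges determine the representation of the massive little group. So every massive level agrees with the RNS $GSO(-)$ sector as a representation of $Spin(9)$.

### 6.2. The tachyon

Let $|\sigma,k\rangle$ be the flow of the identity operator, with momentum $k$. It is a Lorentz scalar annihilated by all positive half-integer modes of $\lambda$, $\theta$ and $p$. It is BRST-closed for every $k$, and by (2.6) it has $h=-\frac12$. However, its ghost number is two.

The vertex operator of ghost number one is
$$V=b_0|\sigma,k\rangle,\qquad(Q+\delta)V=\tfrac12(k^2-1)\,|\sigma,k\rangle .\tag{6.2}$$
So $V$ is closed exactly when $k^2=1$, and $|\sigma,k\rangle$ is exact when $k^2\ne1$.

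To see that $V$ is nontrivial on shell, compute the lowest level using $\mathcal C$. In this sector all oscillators raise $h$, and the lattice contributes $\frac12(q+\frac12\nu)^2-\frac23$. The minimum is $h=-\frac12$, and it is reached by exactly two states,
$$(t,i)=(0,0)\qquad\text{and}\qquad(t,i)=(-4,3).$$
By (4.2), the $\delta$-cohomology at this level consists of $|\sigma,k\rangle$ in $H^0(\mathcal P,\mathcal D)$ and one class of ghost number one in $H^3(\mathcal P,\mathcal D)$.

At $k^2=1$, the theorem requires both classes to survive. So $|\sigma,k\rangle$ spans the BRST cohomology at ghost number two, and $V$ spans it at ghost number one. Every representative of $V$ has a nontrivial component in $H^3(\mathcal P,\mathcal D)$. In particular, *no globally defined operator represents the tachyon at ghost number one*. The globally defined state $|\sigma,k\rangle$ is its antifield.

## 7. Comparison with Other Approaches

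In [2], the $GSO(-)$ sector was described with two extra pairs of fields on the patch $\lambda^+\neq0$. A tachyon operator was given there, together with a prescription for generating other operators by OPE's. The construction here needs no extra fields, is Lorentz covariant, and determines the complete cohomology in every picture. Subsection 6.2 also shows in what sense the earlier difficulty was real, since the tachyon is absent if only globally defined operators are allowed.

The closest earlier work is that of Mukhopadhyay [3], who introduced the antiperiodic vacuum $|\sigma\rangle$ and built DDF states on it. He argued that the ghost-for-ghost counting of [13] should carry over to this sector, and he imposed $L_0=0$ as a separate condition. Here the absence of additional states is proven, and the mass shell follows from (5.5).

For orbifolds, Chandía, Linch and Vallilo [5] fixed properties of the twisted ghosts by matching the known spectrum. Equations (2.5) and (2.9) instead derive the spectrum, for any twist in $Spin(8)$.

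The restriction to Čech degrees at most three comes from [8]. Movshev [18] found a similar restriction for a different definition of the ghost Hilbert space, based on local cohomology. The possibility of combining sixteen bosons with $E_6$ at level one was suggested in [6] from the form of the partition function. The relation between the pure spinor variety and matrix factorizations of the $E_6$ cubic was studied in finite dimensions by Kim and Schreyer [19], and (3.6) is a loop-space analog of such a factorization.

The theorem does not cover zero momentum, or twists which leave no light-cone plane fixed. It also makes no statement about scattering amplitudes. It would be interesting to compute amplitudes using (6.2) and to compare them with the picture-changing prescription of [2].
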